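\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\epsilon}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\half}{\tfrac12}

\title{Stable reduction by normal families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
After a finite base change, a family of complex stable curves over a punctured curve has exactly one stable completion. We give a short proof of this theorem, and of the theorem of Song, Sturm and Wang on limits of pluricanonical embeddings normalized on the thick part. Existence comes from the maximum principle, Montel's theorem and a dimension count. Uniqueness comes from the Schwarz lemma and the Gauss--Bonnet formula. No $\bar\partial$-equation is solved, no surface is resolved or contracted, and nodal fibers need no separate treatment.
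\end{abstract}

\maketitle

\section{Introduction}

Consider a sequence $X_1,X_2,\dots$ of stable curves of genus $g\ge2$, for instance of compact Riemann surfaces. By the work of Deligne and Mumford \cite{DM}, suitable pluricanonical models of the $X_i$ have a subsequence with a stable limit. The corresponding statement for one-parameter algebraic families is the stable reduction theorem. Song, Sturm and Wang \cite{SSW} showed that the hyperbolic metric singles out such models, and they deduced stable reduction over $\C$ from this.

Our purpose is to give a simpler proof of both results. The argument of \cite{SSW} follows Donaldson and Sun \cite{DS}. It starts from sections on the limit curve, approximates them by sections on $X_i$, and uses these to compare $L^2$ norms over thick parts of different sizes. We pass only in the other direction, from $X_i$ to the limit. Scale a section on $X_i$ so that its supremum outside the pinching annuli is $1$. The maximum principle bounds it inside the annuli, so Montel's theorem gives a limit, and this limit is not zero. The spaces of sections on $X_i$ and on the limit curve have the same dimension, so nothing remains to be constructed.

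To state the results, fix $g\ge2$ and $m\ge3$, and put $N+1=(2m-1)(g-1)$. The smooth locus $X^\reg$ of a stable curve $X$ carries a complete metric of curvature $-1$, with area form $\omega$ and injectivity radius $\inj$. Fix $\e>0$ so small that, for every stable $X$ of genus $g$, each component of $X^\reg$ has a point with $\inj>\e$. Every $\e<\operatorname{arcsinh}1$ qualifies, and so does every $\e$ allowed in \cite{SSW}. Following that paper, put
\[
X_\e=\{x\in X^\reg:\inj(x)\ge\e\},\qquad
\langle s,s'\rangle_\e=\int_{X_\e}(s,s')\,\omega
\quad\text{for } s,s'\in H^0(X,mK_X),
\]
where $(s,s')$ is the pointwise hyperbolic inner product. The set $X_\e$ is compact and has interior in every component, so this is a positive definite Hermitian form. An orthonormal basis defines an \emph{$\e$-Bergman embedding} $T:X\to\PP^N$.

\begin{theorem}\label{thm:seq}
Let $X_i$ be stable curves of genus $g$, with arbitrary $\e$-Bergman embeddings $T_i$. After passing to a subsequence, there are a stable curve $X$ of genus $g$ and an $\e$-Bergman embedding $T$ of $X$ such that:
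\begin{enumerate}
\item $X_i\to X$ in the sense of Definition \ref{def:conv}, and in particular in the pointed Cheeger--Colding sense;
\item $T_i(x_i)\to T(x)$ whenever $x_i\to x$, even if $x$ is a node;
\item $T_i(X_i)\to T(X)$ in the Hilbert scheme of $\PP^N$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorems 1.1 and 3.1]{SSW}. Part (1) goes back to Bers \cite{Be}; see also Hubbard and Koch \cite{HK}. We prove it here too, by the standard method of pointed limits of thick parts. The maximum principle on a pinching annulus and the matching of residues are used in \cite[\S3]{SSW}, at the end of the proof, and the local compactness statement for differentials is in Wolpert \cite{W2}. Our change is to make this the first step, and to observe that it then replaces the other estimates. The restriction to $X_\e$ matters: for the usual Bergman embeddings, Sun \cite{Su} shows that extra lines appear in the limit.

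Theorem \ref{thm:seq} leads to stable reduction. As in \cite{SSW}, families are algebraic.

\begin{theorem}\label{thm:red}
Let $C$ be a smooth connected complex algebraic curve, and let $\cX^0\to C^0$ be a family of stable curves of genus $g$ over a nonempty Zariski open subset. There is a finite cover $\tilde C\to C$ by a smooth curve such that the pullback of $\cX^0$ extends to a family of stable curves over $\tilde C$. Any two such extensions become isomorphic over a common cover, by an isomorphism extending the identity of the pullback of $\cX^0$.
\end{theorem}

The inserted fibers are metric limits of the original ones, as asserted in \cite[Proposition 1.1]{SSW}.

\begin{proposition}\label{prop:cont}
Let $\cX\to B$ be a family of stable curves over a smooth curve, and let $t_i\to b$ in $B$. Then $X_{t_i}\to X_b$. In particular, the components of $X_b^\reg$, with their hyperbolic metrics, are pointed limits of the nearby fibers.
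\end{proposition}

This continuity is known, with precise asymptotics \cite{W1}. We prove it by combining the Schwarz lemma with conservation of area, a familiar device for K\"ahler--Einstein metrics. It then gives uniqueness in a few lines.

\begin{remark}
The shortest proofs of Theorem \ref{thm:red} known to us are algebraic. One either resolves the total space and the central fiber, changes base and normalizes (\cite[\S3C]{HM}, \cite[\S3]{CL}), or presents the generic fiber as a cover of $\PP^1$, separates the branch points and normalizes (\cite[\S10.4]{Li}; see also \cite{AW}). Both methods yield a nodal model of a smooth generic fiber. The full theorem then takes three more arguments: contraction of unstable components, a pointed version with regluing for nodal generic fibers, and a comparison of birational models for uniqueness. Theorem \ref{thm:seq} and Proposition \ref{prop:cont} require analysis in addition.

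None of those stages occurs below. The limit is stable because it is hyperbolic, and a node is an annulus with parameter $0$. We also do without the pants decompositions, Teichm\"uller theory and Luna slices used in \cite{SSW}. The price is that we use uniformization and work only over $\C$. The saving we claim is for the full statements. For the existence of a nodal model alone, with the theory of surfaces granted, the algebraic arguments are also short.
\end{remark}

Section 2 lists what we quote. Theorem \ref{thm:seq} is proved in Section 3, the existence part of Theorem \ref{thm:red} in Section 4, and Proposition \ref{prop:cont} and uniqueness in Section 5.

\section{Background}

A \emph{stable curve} is a compact connected complex curve $X$, with only nodes as singularities, such that every component of $X^\reg$ is hyperbolic. Distances are measured in $X^\reg$, and $J$ denotes the complex structure. If $g$ is the arithmetic genus, the Gauss--Bonnet formula gives $\area(X^\reg)=4\pi(g-1)$. A \emph{family} of stable curves is a flat proper algebraic morphism whose fibers are stable curves of genus $g$. Assertions about the $i$th term of a sequence are meant for all large $i$.

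For $|q|<1$ and $0<r\le1$ put
\[
A_q(r)=\{(z,w)\in\C^2: zw=q,\ |z|<r,\ |w|<r\},\qquad A_q=A_q(1).
\]
This is a pair of discs meeting at a node if $q=0$, an annulus if $0<|q|<r^2$, and empty otherwise. In all cases $dz/z=-dw/w$ generates the canonical sheaf. Write $\tau=-\log|z|$ and $L=-\log|q|\in(0,\infty]$. The complete hyperbolic metric of $A_q^\reg$ is $\rho_L(\tau)\,|dz/z|$, and symmetrically in $w$, where
\[
\rho_L(\tau)=\frac{\pi}{L\sin(\pi\tau/L)}\ \ge\ \frac1\tau=\rho_\infty(\tau).
\]
A \emph{neck} in a stable curve is an open set identified with some $A_q$. By the Schwarz lemma, in any neck
\begin{equation}\label{eq:area}
\area A_q(r)\le 2\pi\int_{|\log r|}^{L-|\log r|}\rho_L^2\,d\tau
=\frac{4\pi^2}{L}\cot\frac{\pi|\log r|}{L}\le\frac{4\pi}{|\log r|}
\end{equation}
when $0<|q|<r^2<1$. For $q=0$ the two discs give the same final bound.

\begin{definition}\label{def:conv}
Let $X_i$ and $X$ be stable curves of genus $g$. Suppose given disjoint necks $A_0\subset X$, one about each node, and corresponding disjoint necks $A_{q_i}\subset X_i$ with $q_i\to0$. For $0<r<1$ let $X_i(r)$ be the complement in $X_i$ of the sets $A_{q_i}(r)$. We write $X_i\to X$ if, for some such data, there are smooth open embeddings $f_i$ from open subsets of $X^\reg$ into $X_i^\reg$, defined on any given compact set for large $i$, such that:
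\begin{itemize}
\item[(C1)] $f_i^*J_i\to J$ and $f_i^*\omega_i\to\omega$ smoothly on compact sets;
\item[(C2)] $z\circ f_i\to z$ and $w\circ f_i\to w$ smoothly on compact subsets of the respective branches of each $A_0^\reg$;
\item[(C3)] for each $r$ there is a compact $E\subset X^\reg$ with $X_i(r)\subset f_i(E)$, and for each compact $E\subset X^\reg$ there is an $r$ with $f_i(E)\subset X_i(r)$.
\end{itemize}
For $x\in X^\reg$, $x_i\to x$ means $f_i^{-1}(x_i)\to x$. For a node $x$, it means that $x_i$ lies in the corresponding neck and its coordinates tend to $(0,0)$. For pluricanonical sections, $s_i\to s$ means $f_i^*s_i\to s$ uniformly on compact subsets of $X^\reg$.
\end{definition}

We record three routine consequences of (C1). They hold with any complete hyperbolic surface in place of $X^\reg$.
\begin{itemize}
\item[(a)] If $E$ is compact and $E'$ is its closed $2R$-neighborhood, then $f_i(E')$ contains the $R$-neighborhood of $f_i(E)$. Indeed, $E'$ is compact and $f_i$ is almost isometric on it.
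\item[(b)] Let $V$ be a connected Riemann surface with smoothly converging conformal metrics $\gamma_i$. Let $\varphi_i$ be holomorphic local isometries from $(V,\gamma_i)$ to $X_i^\reg$, defined on any given compact set for large $i$. If $\varphi_i(v)\in f_i(E)$ for a fixed point $v$ and a fixed compact $E$, then a subsequence of $f_i^{-1}\circ\varphi_i$ converges smoothly on compact sets to a holomorphic local isometry. This follows from (a) and the Arzel\`a--Ascoli theorem.
\item[(c)] $\inj\circ f_i\to\inj$ pointwise. To see this, apply (b) to the universal covering maps, and note that $\inj$ is the radius of the largest disc on which such a map is injective.
\end{itemize}

Besides classical function theory and basic facts on algebraic varieties, we use the following four results. None of them depends on stable reduction or on compactness of a moduli space of curves.

\smallskip\noindent
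(B1) \emph{The collar theorem} (\cite[Theorems 4.1.1, 4.1.6, 4.4.6]{Bu}, \cite[Ch.~IV]{Hu}). A stable curve of genus $g$ contains at most $3g-3$ disjoint necks, including one about each node, with the following properties. On each neck the metric is $\rho_{L+2\pi}(\tau+\pi)\,|dz/z|$, and symmetrically in $w$. Outside the sets $A_q(r)$ we have $\inj\ge c(r)>0$, where $c(r)$ depends only on $r$. (These necks are the pairs of standard cusp regions and the slightly trimmed collars of the simple closed geodesics of length at most $2\operatorname{arcsinh}1$. The length of the geodesic is $2\pi^2/(L+2\pi)$.)

\smallskip\noindent
(B2) \emph{Pointed limits} (\cite[\S E.1]{BP}, or \cite{Ha}). Let $(Y_i,p_i)$ be complete connected hyperbolic Riemann surfaces with $\inj(p_i)$ bounded below. Then, along a subsequence, there are a complete connected hyperbolic surface $(Y,p)$ and open embeddings $f_i$ into $Y_i$, defined on an exhaustion of $Y$, with $f_i(p)=p_i$ and satisfying (C1).

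\smallskip\noindent
(B3) \emph{Families of stable curves} (\cite[Theorem 1.2 and its Corollary]{DM}, \cite[Ch.~X]{ACG}). For stable $X$, the bundle $mK_X$ is very ample and $h^0(X,mK_X)=N+1$. For a family $\pi:\cX\to B$, the sheaf $\pi_*(mK_{\cX/B})$ is locally free with fibers $H^0(X_t,mK_{X_t})$, and a frame over an open set $U$ embeds $\pi^{-1}(U)$ in $U\times\PP^N$. Near a node of a fiber, the family is analytically $\{zw=q(t)\}$ with $q$ holomorphic, possibly identically zero.

\smallskip\noindent
(B4) \emph{The Hilbert scheme} (\cite[Ch.~IX]{ACG}). Flat families of subschemes of $\PP^N$ with Hilbert polynomial $n\mapsto(2mn-1)(g-1)$ are classified by a projective scheme $\Hilb$. For large $d$, sending $W$ to the space $I_d(W)$ of forms of degree $d$ vanishing on $W$ embeds $\Hilb$ in a Grassmannian.

\section{Limits of $\e$-Bergman embeddings}

We take limits first of curves, then of sections, then of inner products.

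\begin{lemma}\label{lem:curve}
Every sequence $X_i$ of stable curves of genus $g$ has a convergent subsequence.
\end{lemma}

\begin{proof}
Take the necks given by (B1). We may assume that their number is constant and that their parameters converge. Keep only those with $q_i\to0$, say $k$ of them, and use these to define $X_i(r)$. In a discarded neck, $A_{q_i}(r)$ is empty for small $r$. So for each $r$, the function $\inj$ is bounded below on $X_i(r)$ independently of $i$. The area being fixed, $X_i(r)$ is covered by a bounded number of balls of radius $1$, and its components have bounded diameter.

The set $X_i(\half)$ has at most $k+1$ components. We may assume that their number, and the way the necks join them, do not depend on $i$. Choose a base point in each component. Since $\rho_L(\tau)\ge1/\tau$, the distance from $X_i(\half)$ to the sets $A_{q_i}(r)$ is at least
\[
\delta(r)=\log\frac{\pi+|\log r|}{\pi+\log2},
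\]
which tends to infinity as $r\to0$. A path joining two base points must cross a neck, and $q_i\to0$, so the distances between base points tend to infinity.

Apply (B2) at each base point, and let $Y$ be the disjoint union of the limits. After their domains are shrunk, the embeddings belonging to different base points have disjoint images. Together they form maps $f_i$ satisfying (C1) on $Y$. Each $X_i(r)$ stays within bounded distance of the base points, so (a) gives the first half of (C3). Each $f_i(E)$ also stays within bounded distance of them, so it lies in $X_i(r)$ once $\delta(r)$ is large. This is the second half.

Now apply (b) to the maps $z\mapsto(z,q_i/z)$ and $w\mapsto(q_i/w,w)$ into each neck. We obtain $2k$ holomorphic local isometries into $Y$ from the punctured unit disc with the cusp metric $\rho_\infty(\tau+\pi)|dz/z|$. They are injective and have disjoint images. Indeed, two distinct points of these $2k$ discs have small neighborhoods that embed disjointly and isometrically in $X_i$, so their images stay a definite distance apart. Thus $Y$ contains $2k$ disjoint cusps, grouped in pairs, and (C2) holds.

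Choose a compact $E$ with $X_i(\half)\subset f_i(E)$, and let $y\notin E$. By (C3), $f_i(y)$ lies in a neck with $r\le\max(|z|,|w|)<\half$, for some $r$ independent of $i$. Passing to the limit, $y$ lies in one of the cusps, with coordinate of modulus at most $\half$. So $Y$ is the union of $E$ and these parts of the cusps. Adding one point to each pair of cusps gives a compact nodal curve $X$ with $X^\reg=Y$.

The curve $X$ is connected, because its nodes join the components of $Y$ as the necks join those of $X_i(\half)$. It is stable because $Y$ is hyperbolic. By (C1), (C3) and \eqref{eq:area}, the area of $Y$ is $4\pi(g-1)$, so the genus is $g$.
\end{proof}

\begin{lemma}\label{lem:montel}
Let $X_i\to X$, and let $s_i\in H^0(X_i,mK_{X_i})$ be uniformly bounded on $X_i(\half)$. Then a subsequence converges to some $s\in H^0(X,mK_X)$. Moreover, write $s_i=u_i\,(dz/z)^m$ and $s=u\,(dz/z)^m$ on corresponding necks. Along this subsequence, $u_i(x_i)\to u(0,0)$ whenever $x_i$ tends to the node.
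\end{lemma}

\begin{proof}
By (C1) and (C2), the norm of $dz/z$ is bounded above and below, independently of $i$, on the part of each neck where $r\le\max(|z|,|w|)\le\half$. So the holomorphic functions $u_i$ are uniformly bounded on the two boundary circles of $A_{q_i}(\half)$. By the maximum principle they are uniformly bounded on $A_{q_i}(\half)$. Hence the $s_i$ are uniformly bounded on each $X_i(r)$, and therefore on each $f_i(E)$. Apply Montel's theorem in the converging coordinate discs supplied by (b). A subsequence of $s_i$ then converges to a holomorphic $m$-differential $s$ on $X^\reg$.

On the two branches at a node, $s=u_1(z)(dz/z)^m$ and $s=u_2(w)(-dw/w)^m$. The functions $u_1,u_2$ are bounded near $0$, so they extend holomorphically across $0$. The means of $u_i$ over the circles $|z|=\half$ and $|w|=\half$ are equal: both are the constant Laurent coefficient if $q_i\ne0$, and both are the value at the node if $q_i=0$. In the limit, $u_1(0)=u_2(0)$. This says exactly that $s$ is a section of $mK_X$ at the node.

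Finally, extend $u$ to the bidisc as $u_1(z)+u_2(w)-u_1(0)$. Then $u_i-u$ tends uniformly to $0$ on the boundary of $A_{q_i}(\half)$, hence on all of it. This gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:gram}
If $X_i\to X$, $s_i\to s$ and $s_i'\to s'$, then $\langle s_i,s_i'\rangle_\e\to\langle s,s'\rangle_\e$.
\end{lemma}

\begin{proof}
By \eqref{eq:area}, we can choose $r$ so that the complement of $X_i(r)$ has smaller area than a hyperbolic disc of radius $\e$. Every point of $(X_i)_\e$ then lies within distance $\e$ of $X_i(r)$. By (C3) and (a), $(X_i)_\e\subset f_i(E)$ for a fixed compact $E\supset X_\e$.

The set $\{\inj=\e\}$ has measure zero, since its lift to a universal cover lies in the countably many curves $\operatorname{dist}(x,\gamma x)=2\e$, with $\gamma$ a deck transformation. By (c), the indicator functions of $f_i^{-1}((X_i)_\e)$ therefore converge almost everywhere on $E$ to that of $X_\e$. Now use dominated convergence.
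\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seq}]
By Lemma \ref{lem:curve} we may assume $X_i\to X$, which is (1). We claim that there is a constant $M$ such that, for large $i$,
\begin{equation}\label{eq:sup}
\max_{X_i(1/2)}|s|\le M\,\|s\|_\e\qquad\text{for all } s\in H^0(X_i,mK_{X_i}).
\end{equation}
Otherwise, along a subsequence, there are $s_i$ with $\max_{X_i(1/2)}|s_i|=1$ and $\|s_i\|_\e\to0$. By Lemma \ref{lem:montel} we may assume $s_i\to s\in H^0(X,mK_X)$. The convergence is uniform on a compact $E$ with $X_i(\half)\subset f_i(E)$, so $s\ne0$. But $\|s\|_\e=0$ by Lemma \ref{lem:gram}, a contradiction.

By \eqref{eq:sup} and Lemma \ref{lem:montel}, the orthonormal bases defining the $T_i$ converge, along a subsequence, to $N+1$ sections of $mK_X$. These are orthonormal by Lemma \ref{lem:gram}. By (B3) they form a basis and define an embedding $T$. Since they have no common zero, (2) follows, using the last assertion of Lemma \ref{lem:montel} at the nodes.

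For (3), put $W_i=T_i(X_i)$ and $W=T(X)$. Let $I$ be any limit point of $I_d(W_i)$ in the Grassmannian of (B4). Each $F\in I$ is a limit of forms vanishing on the $W_i$, so $F$ vanishes on $T(X^\reg)$ by (2). As $W$ is reduced, $I\subset I_d(W)$. These spaces have the same dimension, so they are equal. Hence $I_d(W_i)\to I_d(W)$, which is (3).
\end{proof}

\begin{remark}
Let $\e'$ be another admissible constant. By Lemma \ref{lem:gram}, the $\e'$-Gram matrices of the bases above converge to a positive definite matrix. Since the sequence $X_i$ was arbitrary, $\|\cdot\|_\e$ and $\|\cdot\|_{\e'}$ are uniformly equivalent over all stable curves of genus $g$. This comparison is the main estimate of \cite{SSW} (Theorem 3.2 there). Here it is a by-product.
\end{remark}

\section{Existence of the stable filling}

We pass from a sequence to a family by the usual device of selecting a curve in the closure of a graph.

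Fix $p\in C\setminus C^0$. By (B3) and (B4), a frame over a nonempty Zariski open set $U\subset C^0$ embeds the family in $U\times\PP^N$ and gives a morphism $h:U\to\Hilb$. Let $G=PGL(N+1,\C)$, an open subset of the projective space $\overline G$ of nonzero matrices. The graph
\[
\Gamma=\{(t,\gamma,\gamma\cdot h(t)):t\in U,\ \gamma\in G\}\subset C\times\overline G\times\Hilb
\]
is irreducible, and is open in its Zariski closure $Z$.

Choose $t_i\to p$ in $U$. By Theorem \ref{thm:seq}, after passing to a subsequence there are $\gamma_i\in G$ such that $\gamma_i\cdot h(t_i)$ converges to the Hilbert point of a stable curve $W$. We may also assume $\gamma_i\to\gamma_\infty\in\overline G$. Then $\xi=(p,\gamma_\infty,[W])$ lies in $Z$.

Any two points of an irreducible quasi-projective variety lie on an irreducible curve \cite[\S6]{Mu}. Join $\xi$ to a point of $\Gamma$ by such a curve in $Z$, normalize it, and delete finitely many points. We get a smooth connected curve $B_p$, a point $b\in B_p$, and a morphism
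\[
(\nu,\gamma,\eta):B_p\to C\times\overline G\times\Hilb
\]
sending $b$ to $\xi$ and $B_p\setminus\{b\}$ into $\Gamma$. The map $\nu$ is not constant, because $\nu(b)=p\notin U$. The map $\eta$ classifies a flat projective family $\cW_p\to B_p$ whose fiber at $b$ is $W$. Away from $b$ we have $\eta=\gamma\cdot(h\circ\nu)$, so $\gamma$ is an isomorphism from $\nu^*\cX^0$ to $\cW_p$ there. Thus $\cW_p$ is a family of stable curves extending $\nu^*\cX^0$ across $b$.

It remains to treat the finitely many points $p$ at once. Let $\tilde C$ be the normalization of $C$ in a finite Galois extension of $\C(C)$ containing all the fields $\C(B_p)$. The Galois group acts transitively on the points of $\tilde C$ above $p$. So each such point $c$ has a Zariski neighborhood $V$ with a morphism $V\to B_p$ over $C$ for which $c$ is the only preimage of $b$. Pull $\cW_p$ back to $V$, and glue it to the pullback of $\cX^0$ along $V\setminus\{c\}$. Doing this for every $c$ gives the required family over $\tilde C$. \qed

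\section{Uniqueness of the stable filling}

\begin{proof}[Proof of Proposition \ref{prop:cont}]
Let $t$ be a local coordinate on $B$ centered at $b$, and let $X_0$ have $k$ nodes. After rescaling, the local forms $zw=q(t)$ of (B3) give disjoint necks $A_{q(t)}\subset X_t$ with $q(0)=0$. Along $X_0^\reg$ the projection is a submersion, so a tubular neighborhood gives embeddings $f_t$, depending smoothly on $t$, with $f_0$ the identity. Thus $f_t^*J_t\to J_0$, and (C2) holds. Condition (C3) follows from the properness of the family. It remains to show that $f_{t_i}^*\omega_{t_i}\to\omega_0$.

Cover $X_0^\reg$ by countably many holomorphic product charts $(\zeta,t)$ of $\cX$, with $\zeta$ in the unit disc $D$. Lift the disc $D\times\{t\}$ to the universal cover of its component of $X_t^\reg$. On this disc $\omega_t=\varphi_t^*\omega_D$, where $\omega_D$ is the Poincar\'e form and $\varphi_t:D\to D$ is holomorphic with $\varphi_t(0)=0$. By Montel's theorem, any subsequence of $f_{t_i}^*\omega_{t_i}$ has a further subsequence converging smoothly on compact sets to a form $\omega'\ge0$ on $X_0^\reg$.

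Locally $\omega'$ is a holomorphic pullback of $\omega_D$, so it has curvature $-1$ wherever it is nonzero. Ahlfors' form of the Schwarz lemma \cite{Ah} says that such a conformal pseudometric is at most the hyperbolic metric. Hence $\omega'\le\omega_0$. On the other hand, (C3) and \eqref{eq:area} give, for every $r$,
\[
\int_{X_0^\reg}\omega'\ \ge\ \liminf_i\,\area X_{t_i}(r)\ \ge\ 4\pi(g-1)-\frac{4\pi k}{|\log r|}.
\]
Letting $r\to0$, we get $\int\omega'\ge4\pi(g-1)=\int\omega_0$. Therefore $\omega'=\omega_0$. The limit does not depend on the subsequence, so the whole sequence converges.
\end{proof}

We can now finish the proof of Theorem \ref{thm:red}. After passing to a common cover, it suffices to prove the following. If $\cX$ and $\cX'$ are families of stable curves over a smooth curve $B$, and $\theta:\cX\to\cX'$ is an isomorphism over $B\setminus\{b\}$, then $\theta$ extends to an isomorphism over $B$.

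Shrink $B$ about $b$, and choose frames $\sigma$ and $\sigma'$ of the two direct images in (B3). Then $\theta^*\sigma'=A\sigma$, where $A$ is an invertible matrix of regular functions on $B\setminus\{b\}$. Let $H(t)$ and $H'(t)$ be the Gram matrices of the two frames for $\langle\ ,\ \rangle_\e$. An isomorphism of stable curves is an isometry, so
\[
H'(t)=A(t)\,H(t)\,A(t)^*\qquad(t\ne b).
\]
As $t\to b$ we have $f_t^*\sigma(t)\to\sigma(b)$, and likewise for $\sigma'$. By Proposition \ref{prop:cont} and Lemma \ref{lem:gram}, $H(t)$ and $H'(t)$ converge to the positive definite matrices $H(b)$ and $H'(b)$. So $A$ and $A^{-1}$ are bounded near $b$, and hence regular at $b$.

Thus $A\sigma$ is a frame over $B$. The frames $A\sigma$ and $\sigma'$ embed $\cX$ and $\cX'$ in $B\times\PP^N$, and over $B\setminus\{b\}$ the two images coincide by means of $\theta$. Being flat over $B$, each image is the scheme-theoretic closure of its part over $B\setminus\{b\}$. So the images are equal, and $\theta$ extends. \qed

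\end{document}
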